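\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Cov}{\mathsf{C}}
\newcommand{\Anc}{\mathsf{A}}
\newcommand{\Runs}{\mathsf{R}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\opt}{\delta\log\tfrac{n\log\sigma}{\delta\log n}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}}

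\title{Skipping the Runs:\\
  A Short Proof that Suffix Arrays Fit in Optimal Compressed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A text of length $n$, alphabet size $\sigma$, and substring complexity
  $\delta$ can be encoded in $\Oh(\opt)$ words, and in the worst case no fewer
  will do. Kempa and Kociumaka (FOCS 2023) proved that the same space supports
  suffix array (SA) and inverse suffix array (ISA) queries in
  $\Oh(\log^{4+\epsilon}n)$ time, and that such an index can be built
  deterministically from the LZ77 parsing in $\Oh(\delta\log^7 n)$ time.

  We give a short proof of this theorem. Our index has one weighted grid per
  length scale and one table of runs. The scales are parsed independently, a
  query jumps over a periodic stretch in a single step, and queries never read
  the text. The simpler index is also faster in two respects: ISA queries take
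  $\Oh(\log^{3+\epsilon}n)$ time, and the construction takes
  $\Oh(\delta\log^6 n)$ time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Genome collections and version histories are often too large to index in plain
form, yet they compress by orders of magnitude. A \emph{compressed index}
answers queries about such a text in space close to its compressed size. The
benchmark is set by the substring complexity $\delta$. Kociumaka, Navarro, and
Prezza~\cite{KNP23} showed that $\Oh(\opt)$ words suffice to encode the text,
and that no asymptotically smaller function of $n$, $\sigma$, and $\delta$ does.

Suffix array queries are hard to fit in this space, because the rank of one
suffix depends on the whole text. Gagie, Navarro, and Prezza~\cite{GNP20}
supported them in $\Oh(r\log\frac nr)$ words, where $r$ counts the runs of the
Burrows--Wheeler transform. Kempa and Kociumaka~\cite{KK23} then reached the
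optimal bound with an index called the $\delta$-SA.

Their proof is long. It builds a grammar that is sparse at all length scales
simultaneously, derives optimal-space structures for random access and longest
common extension (LCE) queries, and develops a separate apparatus, spanning
dozens of lemmas, for the periodic parts of the text. This raises a question:

\begin{center}
  \emph{How much of this machinery does a suffix array in optimal compressed
  space need?}
\end{center}

\paragraph{Our Results}

We show that most of it can be avoided. As in~\cite{KK23}, a query repeatedly
doubles the known prefix of a suffix by searching a weighted grid. We make three
changes.

\begin{enumerate}
\item \emph{Each scale is parsed on its own.} For a length $\ell$, we
  concatenate the parts of the text that surround leftmost occurrences of
  substrings of length $\Theta(\ell)$, and we parse only this string. It has
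  length $\Oh(\delta\ell)$, so an ordinary counting argument gives
  $\Oh(\delta)$ grid points. This removes the potential function that couples
  the scales in~\cite{KK23}.
\item \emph{Runs are skipped.} In~\cite{KK23}, a periodic prefix is doubled like
  any other, so every scale needs extra grids to count and locate truncated
  periodic strings. We keep one table of runs with their exact lengths. A
  two-term formula tells us where the period of the sought suffix breaks. The
  query jumps to that scale and continues in the ordinary grid.
\item \emph{Queries do not read the text.} Every string that we search for in a
  grid is read off a known point of that grid. Hence we need no optimal-space
  structure for random access or LCE queries.
\end{enumerate}

\begin{theorem}\label{th:main}
  Fix $\epsilon\in(0,1)$. Every text $T\in[0\dd\sigma)^n$ of substring
  complexity $\delta$ has an index of $\Oh(\opt)$ words that computes any entry
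  of $\SA$ in $\Oh(\log^{4+\epsilon}n)$ time and any entry of $\SA^{-1}$ in
  $\Oh(\log^{3+\epsilon}n)$ time. A deterministic algorithm builds the index
  from the LZ77 parsing of $T$ in $\Oh(\delta\log^6 n)$ time. All bounds hold
  in the worst case.
\end{theorem}

This implies the main theorem of~\cite{KK23}, whose ISA time and construction
time are each larger by a factor of $\log n$. We use no result of that paper.
Everything we import is stated in Section~\ref{sec:prelim}, and all of it is
imported by~\cite{KK23} as well.

\paragraph{Related Work}

The closest work is~\cite{KK23}. From it we take covers by leftmost occurrences,
grids of contexts weighted by frequency, and the use of an auxiliary string to
align runs. Our floor sums are a variant of its modular constraint queries.
Prefix doubling on suffix arrays goes back to Manber and Myers~\cite{MM93}, and
its use within a single query to~\cite{KK22}. Section~\ref{sec:cover} is
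essentially a block tree~\cite{BCG21} with the analysis of~\cite{KNP23}.
Section~\ref{sec:cuts} adapts Je\.z's recompression of grammars~\cite{Jez15},
with length thresholds as in~\cite{BGP20,KRRW23}. Our anchors are a relaxed
string synchronizing set~\cite{KK19}, formed from recompression and run
endpoints as in~\cite{KRRW23}. Classifying periodic suffixes by the direction in
which the period breaks appears in~\cite{KK19}. Weighted grids and periods are
also used to count patterns in run-length grammars~\cite{CEK21,NP25}.

The only other optimal-space suffix array that we know of is the dynamic one of
Nishimoto and Tabei~\cite{NT24}. It is randomized, meets the space bound in
expectation, and takes $\Oh(\log^7 n)$ time per SA query. In
$\delta\log^{\Oh(1)}n$ space, SA queries require $\Omega(\log n/\log\log n)$
time~\cite{KK25}. Kosolobov~\cite{Kos26} combines block trees with locally
consistent parsing for pattern matching. Recent fast ISA
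structures~\cite{Tha26,KK26} address the different regime of $\Oh(n\log\sigma)$
bits.

\paragraph{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} outlines
the proof. Sections~\ref{sec:cover}--\ref{sec:range} provide three tools: covers,
a parsing, and range queries. Section~\ref{sec:sa} assembles the index.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic definitions}

We write $[i\dd j]$, $[i\dd j)$, and $(i\dd j]$ for integer ranges, and
$U[i\dd j)$ for the fragment $U[i]\cdots U[j-1]$ of a string $U$. The length of
the longest common prefix of $U$ and $V$ is $\lcp(U,V)$, and the shortest period
of $U$ is $\per(U)$. We use a standard consequence of the periodicity lemma.

\begin{fact}[\cite{FW65}]\label{fct:per}
  Let $p=\per(U)$, and let $V$ be a substring of $U$ with $|V|\ge 2p$. Then
  $\per(V)=p$, and any two occurrences of $V$ in $U$ start a multiple of $p$
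  apart.
\end{fact}

\paragraph{Suffix array}

Fix $T\in[0\dd\sigma)^n$ with $n\ge 8$, and call the elements of $[0\dd\sigma)$
\emph{letters}. We pad the text by setting $T[x]=\$$ for all integers
$x\notin[1\dd n]$, where the symbol $\$$ is smaller than every letter.
Occurrences always refer to the padded text. A fragment is \emph{leftmost} if it
has no earlier occurrence. A fragment containing both a letter and $\$$ occurs
exactly once, and a fragment without letters is never leftmost.

The \emph{suffixes} are the $n$ strings $T[j\dd\infty)$ with $j\in[1\dd n]$.
Padding does not affect their lexicographic order. If $T[j\dd\infty)$ has rank
$i$ in this order, then $\SA[i]=j$ and $\ISA[j]=\SA^{-1}[j]=i$. The ranks of the
suffixes with prefix $U$ form a range, denoted $I(U)$.

\paragraph{Substring complexity}

Let $\ds_k$ count the distinct length-$k$ substrings of $T[1\dd n]$. Then
$\delta=\max_k\ds_k/k$, and $\ds_k\le\min(\delta k,n,\sigma^k)$.

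\paragraph{Lempel--Ziv compression}

An \emph{LZ77-like parsing} splits a string into phrases, each a single symbol
or a reference to an earlier occurrence. The \emph{LZ77 parsing}~\cite{ZL77} is
the greedy one. For $T$, it has $z=\Oh(\delta\log n)$
phrases~\cite{RRRS13,KNP23}. A \emph{straight-line program} (SLP) is a grammar
that generates one string and has one rule, with at most two symbols, per
nonterminal. An SLP of size $g$ yields in $\Oh(g)$ time an LZ77-like parsing
with $\Oh(g)$ phrases: prune the parse tree at repeated nonterminals.

The next two facts are deterministic. We use them only during construction.

\begin{fact}[\cite{Ryt03,Gaw11,KK20}]\label{fct:slp}
  An LZ77-like parsing of a length-$N$ string into $f$ phrases can be turned in
  $\Oh(f\log N)$ time into an SLP of size $\Oh(f\log N)$ and height
  $\Oh(\log N)$.
\end{fact}

\begin{fact}[{\cite[Theorems 6.11, 6.21, and 6.7]{KK20}}]\label{fct:tools}
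  The LZ77 parsing of a length-$N$ string, with $f$ phrases, can be preprocessed
  in $\Oh(f\log^4N)$ time so that the following are found for any fragment $U$
  in $\Oh(\log^3N)$ time: (a) its leftmost occurrence; (b) its number of
  occurrences; (c) $\per(U)$, or the fact that $\per(U)>|U|/2$. For (a), any
  LZ77-like parsing with $f$ phrases suffices.
\end{fact}

We apply both facts to $T$, in $\Oh(\delta\log^5n)$ time. All positions that we
consider have absolute value $\Oh(n)$, so the padding adds $\Oh(1)$ phrases, and
queries (a) and (b) are trivial for fragments containing $\$$. We record two
consequences.
\begin{enumerate}[label=(T\arabic*)]
\item\label{it:cmp} Query (a) tests fragments for equality, and the SLP gives
  access to symbols. By binary search, we can compare two fragments, or their
  reverses, and find their first mismatch in $\Oh(\log^4n)$ time.
\item\label{it:concat} Every fragment splits into $\Oh(\log n)$ symbols of the
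  SLP. So a concatenation of $m=n^{\Oh(1)}$ fragments has an SLP of size
  $\Oh((z+m)\log n)$ and height $\Oh(\log n)$, computable in time proportional
  to this size.
\end{enumerate}

\paragraph{Range sums}

The index itself contains one imported structure.

\begin{fact}[\cite{Cha88}]\label{fct:range}
  For $m$ points in the plane with integer weights, one can deterministically
  build in $\Oh(m\log m)$ time a structure of $\Oh(m)$ words that returns the
  total weight in any axis-parallel rectangle in $\Oh(\log^{2+\epsilon}m)$ time.
\end{fact}

\paragraph{Model of computation}

We work on a word RAM with words of $\Omega(\log n)$ bits. Replacing the letters
in the parsing by their ranks, we may assume $\sigma\le n$. Inside asymptotic
bounds, $\log x$ means $\max(1,\log_2x)$.

\section{Technical Overview}\label{sec:overview}

\paragraph{The Basic Idea}

A \emph{level} is a power of two $\ell\in[8\dd n]$. At level $\ell$, a query
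knows an occurrence of the length-$\ell$ prefix $X$ of the sought suffix,
together with $I(X)$. It computes the same for the length-$2\ell$ prefix $Y$.
Once the prefix is longer than $n$, it determines both the position and the rank
of the suffix. The known occurrence always lies in a \emph{cover} of
$\Oh(\delta)$ blocks of length $\ell$, and we store $\Oh(1)$ words per block.

\paragraph{The Nonperiodic Prefixes}

We choose $\Oh(\delta)$ positions called \emph{anchors}. Unless $X$ has a short
period, all its occurrences in the cover have an anchor at a common offset $a$.
A weighted grid on the anchors then simulates a sorted list of suffixes that
start with $X[1\dd a]$, and this list includes all those that start with $X$. On
the range $I(X)$, ranks and list indices differ by a constant. Since we know
$I(X)$, we know the constant, and we can work in the list.

\paragraph{The Periodic Prefixes}

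If $X$ has a short period, let $Z$ be its infinite periodic extension. The
occurrences of $Z[1\dd d]$ in a run form an arithmetic progression. Summing over
runs gives $I(Z[1\dd d])$ for any $d\ge\ell$, however large. Binary search finds
the length $d$ after which the sought suffix leaves $Z$. A run ends there, and
ends of runs are anchors, so the grid of level about $d$ applies with offset
$a=d$.

\section{String Covers}\label{sec:cover}

\begin{definition}[Cover]
  Let $\F_r$ be the set of integers $x$ such that $T[x-r\dd x+r)$ is leftmost. A
  \emph{block} of level $\ell$ is a range $[t\dd t+\ell)$ such that $\ell$
  divides $t$ and $t\in\F_{7\ell}$. The \emph{cover} $\Cov_\ell$ is the union of
  these blocks, $m_\ell$ is their number, and $M=\sum_\ell m_\ell$.
\end{definition}

A fragment that contains a leftmost fragment is itself leftmost. Therefore
\begin{equation}\label{eq:spread}
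  x\in\F_r\text{ and }|x-y|\le s\ \Longrightarrow\ y\in\F_{r+s},
  \qquad\text{and hence}\qquad
  \F_{6\ell}\subseteq\Cov_\ell\subseteq\F_{8\ell}.
\end{equation}

\begin{lemma}\label{lm:size}
  We have $m_\ell=\Oh(\delta)$ and $M=\Oh(\opt)$.
\end{lemma}
\begin{proof}
  The strings $T[x-r\dd x+r)$ with $x\in\F_r$ are distinct. At most $\ds_{2r}$
  of them lie within $T[1\dd n]$, and at most $4r$ cross one of its ends.
  By~\eqref{eq:spread}, $m_\ell\le\ds_{16\ell}/\ell+32=\Oh(\delta)$. Thus
  $M=\Oh(\delta\log n)$, which is the claim if $\delta\le\sqrt n$.

  Let $\delta>\sqrt n$. The terms $32$ add up to $\Oh(\delta)$. So do the terms
  $\ds_{16\ell}/\ell$ for the levels with $\sigma^{16\ell}\le\sqrt n$, where
  $\ds_{16\ell}\le\sqrt n$, and for the levels with $\ell\ge n/\delta$, where
  $\ds_{16\ell}\le n$. The remaining levels satisfy
  $\frac{\log n}{32\log\sigma}<\ell<\frac n\delta$. There are
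  $\Oh(\log\frac{n\log\sigma}{\delta\log n})$ of them, and each contributes
  $\Oh(\delta)$.
\end{proof}

\begin{proposition}\label{pr:cover}
  In $\Oh(M\log^3n)$ time, we can compute all blocks and a structure of size
  $\Oh(M)$ for the following query. Given $j\in[1\dd n]$, it returns in
  $\Oh(\log^2n)$ time, for every level $\ell$, a position
  $j_\ell\in\F_{3\ell}\cap[1\dd n]$ at which $T[j\dd j+2\ell)$ occurs.
\end{proposition}
\begin{proof}
  We find the blocks from the top level down, testing candidates with
  Fact~\ref{fct:tools}(a). The top level has $\ell>n/2$ and hence $\Oh(1)$
  candidates. At the other levels, $\F_{7\ell}\subseteq\Cov_{2\ell}$, so it
  suffices to test the halves of the blocks of level $2\ell$. For each block
  $[t\dd t+\ell)$ that meets $[1\dd n]$, we store the start $t'$ of the leftmost
  occurrence of $T[t\dd t+3\ell)$.

  Let $x\in\F_{6\ell}\cap[1\dd n]$. Binary search finds the block
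  $[t\dd t+\ell)$ containing $x$. The position $x'=x-t+t'$ starts the same
  $2\ell$ symbols as $x$. Moreover $x'\in\F_{3\ell}$, because
  $T[x'-3\ell\dd x'+3\ell)$ contains $T[t'\dd t'+3\ell)$. So we can set
  $j_\ell=x'$ and repeat with $x'$ at level $\ell/2$. At the top level we may
  start from $x=j$, because $T[j-6\ell\dd j+6\ell)$ contains both a letter and
  $\$$.
\end{proof}

\section{Restricted Recompression at a Single Scale}\label{sec:cuts}

A \emph{cut} of a string $S[1\dd N]$ is a position $x\in[2\dd N]$, regarded as
separating $S[x-1]$ from $S[x]$. A set of cuts divides $S$ into \emph{pieces}.

\begin{proposition}\label{pr:cuts}
  Let $S$ be a string of length $N=n^{\Oh(1)}$, given by an SLP of size $g$ and
  height $\Oh(\log n)$, and let $\tau\in[1\dd N]$. In
  $\Oh(g\log^3n+\frac N\tau\log n)$ time, we can compute at most $64N/\tau$ cuts
  such that:
  \begin{enumerate}[label=(\alph*),nosep]
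  \item if $S[x-\tau\dd x+\tau)=S[y-\tau\dd y+\tau)$, then $x$ is a cut if and
    only if $y$ is;
  \item every piece longer than $\tau$ has a period at most $\tau/8$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Start with all $N-1$ cuts, and let $\lambda_t=(8/7)^t$. For $t=0,1,\ldots$, as
  long as $\lambda_t\le\tau/8$, perform the following round.

  Call a cut \emph{eligible} if both adjacent pieces have length at most
  $\lambda_t$. Color the distinct pieces, viewed as strings, with $0$ and $1$ so
  that at least half of the eligible cuts between unequal pieces separate
  different colors. It suffices to color them one at a time, each time choosing
  the better color with respect to the pieces already colored. Now at least half
  of all eligible cuts are of one of three kinds: the two pieces are equal, they
  are colored $0,1$, or they are colored $1,0$. Remove all eligible cuts of the
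  most frequent kind.

  Each new piece has the form $G^e$ or $GH$, where $G$ and $H$ are old pieces of
  length at most $\tau/8$. This proves (b).

  \step{Size}
  Let $n_t$ be the number of cuts before round $t$. At most $2N/\lambda_t$ of
  them are not eligible, and the round removes at least a sixth of the others.
  Thus $n_t\le 8N/\lambda_t$ follows by induction:
  \[
    n_{t+1}\le\frac56\,n_t+\frac{N}{3\lambda_t}\le\frac{7N}{\lambda_t}
    =\frac{8N}{\lambda_{t+1}}.
  \]
  We stop when $\lambda_t>\tau/8$, so at most $64N/\tau$ cuts remain.

  \step{Consistency}
  Treat $1$ and $N+1$ as permanent cuts, and fix the colors and kinds chosen in
  all rounds. Suppose that, before round $t$, the string $S[x-\rho\dd x+\rho)$
  determines whether $x$ is a cut, whenever this window lies within $S$.
  Initially this holds with $\rho=0$. The outcome of the round at $x$ depends
  only on the cuts in $[x-\floor{\lambda_t}\dd x+\floor{\lambda_t}]$ and on the
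  symbols between them. So the claim holds after the round with radius
  $\rho+\floor{\lambda_t}$. The thresholds of all rounds sum to less than
  $8\cdot\tau/8=\tau$, which proves (a).

  \step{Construction algorithm}
  We give equal pieces equal integer names, and distinct pieces distinct names.
  We maintain a grammar that generates the current sequence of names, starting
  with the given SLP. Each rule holds at most two nonterminals, none of them
  empty, and any number of names. In linear time, we compute for each
  nonterminal its first name, its last name, and its number of occurrences in
  the parse tree. Every pair of adjacent names arises from two adjacent items of
  a rule. Sorting therefore gives the frequencies of all pairs, from which we
  choose the colors and the kind.

  The round divides the sequence generated by a nonterminal into \emph{groups},
  the maximal stretches of names that it glues together. A group has the form
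  $G^e$ or $GH$ and takes $\Oh(1)$ words. We process the nonterminals bottom-up,
  detaching from each one, except the start symbol, its first and last group (a
  single group if they coincide). To process a rule, we put the groups detached
  from its nonterminals back around them, drop nonterminals that have become
  empty, and glue neighboring names and groups as the round prescribes. A
  remaining nonterminal is flanked by its own detached groups, so nothing is
  glued to it. The first and last group of the rule are thus explicit, and we
  can detach them.

  Finally, we sort the groups of two or more pieces and give each distinct group
  a fresh name. Equal pieces do get equal names. Indeed, their ends have always
  been cuts, and the fate of a cut depends only on the two adjacent pieces. By
  induction on the rounds, equal pieces have had the same cuts inside them at
  all times.

  A round adds at most four items to each rule. So each of the $\Oh(\log n)$
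  rounds works on a grammar of size $\Oh(g\log n)$ and takes $\Oh(g\log^2n)$
  time. The height never grows, so expanding the final grammar lists the pieces
  in $\Oh(\log n)$ time each.
\end{proof}

\section{Weighted Range Queries}\label{sec:range}

\subsection{Sampled Suffixes}

Fix a level $\ell$ and a set $\Anc$ of positions, called \emph{anchors}. The
\emph{context} of a position $x$ is $T[x-2\ell\dd x+2\ell)$. We say that $x$ is
\emph{sampled} if an anchor in $\F_{2\ell}$ has the same context as $x$. This
anchor is then unique.

\begin{definition}\label{def:list}
  Let $P$ be a string of length at most $2\ell$ that starts with a letter. Let
  $L_P$ be the sorted list of the suffixes $T[y\dd\infty)$ with prefix $P$ for
  which $y+|P|$ is sampled. The indices in $L_P$ of the suffixes with prefix $U$
  form a range, denoted $J_P(U)$. In particular, $J_P(P)=[1\dd|L_P|]$.
\end{definition}

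\begin{proposition}\label{pr:grid}
  In $\Oh(|\Anc|\log^5n)$ time, we can build a structure of size $\Oh(|\Anc|)$
  for the following queries. Each query specifies $P=T[j\dd c)$ by an anchor $c$
  and a position $j\in[1\dd n]$ with $a:=c-j\in[1\dd2\ell]$.
  \begin{enumerate}[label=(\alph*),nosep]
  \item Given $k\in[a\dd2\ell]$, return $J_P(T[j\dd j+k))$ in
    $\Oh(\log^{2+\epsilon}n)$ time.
  \item Given $q\in[1\dd|L_P|]$, return in $\Oh(\log^{3+\epsilon}n)$ time an
    anchor $c'\in\F_{2\ell}$ such that the $q$th suffix of $L_P$ starts with
    $T[c'-a\dd c'+2\ell)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  \emph{Components.}
  The weight of an anchor in $\F_{2\ell}$ is the number of occurrences of its
  context. Other anchors have weight zero. We sort the anchors twice, breaking
  ties arbitrarily: by the reversed left half of the context, and by the right
  half. The two ranks make each anchor a weighted point, and we apply
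  Fact~\ref{fct:range}. For each order, we also keep the $\lcp$ values of
  neighbors in a balanced tree of minima. In $\Oh(\log n)$ time, this tree gives
  the range of anchors that agree with a given anchor on a given number of
  symbols to the left or to the right, respectively.

  \step{Implementation of queries}
  The anchors preceded by $P$ are those that agree with $c$ on $a$ symbols to
  the left. They form a vertical strip of the grid. An anchor $c'$ of weight $w$
  in the strip accounts for exactly $w$ suffixes of $L_P$, all starting with
  $P\cdot T[c'\dd c'+2\ell)$. Scanning the strip in the second order, and
  repeating each of these strings $w$ times, therefore produces $L_P$ with its
  entries truncated to $a+2\ell$ symbols.

  Let $W(t)$ be the weight in the strip among the first $t$ anchors of the
  second order. This is one range sum. For (a), let $(t_1\dd t_2]$ be the range
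  of anchors that agree with $c$ on $k-a$ symbols to the right, and return
  $(W(t_1)\dd W(t_2)]$. For (b), find the least $t$ with $W(t)\ge q$ by binary
  search, and return the $t$th anchor. It has positive weight, so it lies in
  $\F_{2\ell}$.

  \step{Construction algorithm}
  Fact~\ref{fct:tools} gives the weights. The two orders and their $\lcp$ values
  take $\Oh(|\Anc|\log n)$ applications of~\ref{it:cmp}.
\end{proof}

\subsection{Floor Sums}

\begin{proposition}\label{pr:floor}
  Given $p\ge1$ and $m$ triples $(x,y,w)$ of nonnegative integers, with all
  numbers bounded by $n^{\Oh(1)}$, we can build in $\Oh(m\log n)$ time a
  structure of size $\Oh(m)$ that, for any integers $d$ and $q$, returns
  $\sum_{(x,y,w):\,x\ge d}w\floor{(y-q)/p}$ in $\Oh(\log^{2+\epsilon}n)$ time.
\end{proposition}
\begin{proof}
  The value $\floor{(y-q)/p}$ equals $\floor{y/p}-\floor{q/p}$, minus one if
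  $y\bmod p<q\bmod p$. So three range sums over the points $(x,y\bmod p)$
  suffice: one with weights $w\floor{y/p}$ and two with weights $w$.
\end{proof}

\section{SA and ISA Queries}\label{sec:sa}

\subsection{The Index Core}\label{sec:core}

A \emph{run} is a fragment $T[\alpha\dd\beta)$ of $T[1\dd n]$ whose shortest
period $p$ satisfies $2p\le\beta-\alpha$, $T[\alpha-1]\ne T[\alpha-1+p]$, and
$T[\beta]\ne T[\beta-p]$. Its \emph{endpoints} are $\alpha$ and $\beta$. Its
\emph{direction} is \emph{falling} if $T[\beta]<T[\beta-p]$, and \emph{rising}
otherwise. Every fragment $U$ of $T[1\dd n]$ with $\per(U)\le|U|/2$ extends to a
unique run with the same shortest period. An \emph{$\ell$-run} is a run of
length at least $\ell/2$ with $p\le\ell/8$.

\begin{definition}[Anchors]
  Let $\Runs_\ell$ be the set of $\ell$-runs that meet $\Cov_\ell$. Let $S_\ell$
  be the string obtained by reading $T$ at the positions of $\Cov_\ell$ from
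  left to right. Apply Proposition~\ref{pr:cuts} to $S_\ell$ with
  $\tau=\ell/4$, and regard the cuts as positions of $\Cov_\ell$. The set
  $\Anc_\ell$ consists of these cuts, the endpoints of the runs in $\Runs_\ell$,
  and $n+1$.
\end{definition}

For each level, the \emph{core} stores the cuts and the anchors sorted by
position, the structure of Proposition~\ref{pr:grid} for $\Anc_\ell$, and, with
each block, the $\ell$-runs that meet it. A run is stored as its endpoints,
period, and direction. From now on, $L_P$ and $J_P$ at level $\ell$ refer to
$\Anc_\ell$.

\begin{proposition}\label{pr:core}
  Each block of level $\ell$ meets $\Oh(1)$ $\ell$-runs. The core has size
  $\Oh(M)$ and can be built in $\Oh(\delta\log^6n)$ time.
\end{proposition}
\begin{proof}
  An $\ell$-run that meets $[t\dd t+\ell)$ contains a fragment
  $T[x\dd x+\ell/4)$, where $x$ is a multiple of $\ell/4$ in
  $[t-\ell/2\dd t+3\ell/2]$. By Fact~\ref{fct:per}, this fragment has the same
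  shortest period as the run, so it determines the run. There are $\Oh(1)$
  choices of $x$. We test each with Fact~\ref{fct:tools}(c) and extend it
  with~\ref{it:cmp}.

  Since $|S_\ell|=m_\ell\ell$, there are at most $256m_\ell$ cuts, and so
  $|\Anc_\ell|=\Oh(m_\ell)$. By~\ref{it:concat}, $S_\ell$ has an SLP of size
  $\Oh(\delta\log^2n)$. Propositions~\ref{pr:cuts} and~\ref{pr:grid} thus take
  $\Oh(\delta\log^5n)$ time per level.
\end{proof}

The next lemma is the reason why it suffices to parse the cover.

\begin{lemma}\label{lm:sample}
  Let $U$ start with a letter, and let $1\le a\le|U|\le2\ell$. Suppose that
  $y+a\in\Anc_\ell$ for every occurrence $T[y\dd y+|U|)$ of $U$ inside
  $\Cov_\ell$. Then $L_{U[1\dd a]}$ contains every suffix with prefix $U$.
\end{lemma}
\begin{proof}
  Let $U$ occur at $y$, anywhere in the text. The context of $y+a$ contains this
  occurrence. Its leftmost copy is the context of some $x\in\F_{2\ell}$. Then
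  $U$ occurs at $x-a$, inside $\F_{4\ell}\subseteq\Cov_\ell$
  by~\eqref{eq:spread}. Hence $x$ is an anchor, and $y+a$ is sampled.
\end{proof}

Both the nonperiodic and the periodic case will produce the following object.

\begin{definition}[Handle]
  Let $Y$ be the length-$2\ell$ prefix of a suffix. A \emph{handle} for $Y$ is a
  triple $(c,a,\Delta)$, with $c\in\Anc_\ell$ and $a\in[1\dd2\ell]$, such that
  $P=T[c-a\dd c)$ is a prefix of $Y$ and $I(Y)=J_P(Y)+\Delta$.
\end{definition}

If $L_P$ contains all suffixes whose ranks lie in some range, then these
suffixes are consecutive in $L_P$. Rank minus index is therefore constant on the
range, and this constant serves as $\Delta$ whenever the range contains $I(Y)$.

\subsection{The Nonperiodic Prefixes}

\begin{proposition}\label{pr:nonper}
  Let $j\in\F_{3\ell}\cap[1\dd n]$ and $X=T[j\dd j+\ell)$. Given $\ell$, $j$,
  and $I(X)$, we can compute one of the following in $\Oh(\log^{2+\epsilon}n)$
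  time:
  \begin{itemize}[nosep]
  \item a run in $\Runs_\ell$ that contains the fragment $T[j\dd j+\ell)$; or
  \item a triple $(j+a,a,\Delta)$ that is a handle for the length-$2\ell$ prefix
    of every suffix starting with $X$.
  \end{itemize}
\end{proposition}
\begin{proof}
  By~\eqref{eq:spread}, $[j\dd j+\ell)\subseteq\Cov_\ell$. We look for an offset
  $a\in[1\dd\ell)$ at which every occurrence of $X$ inside $\Cov_\ell$ has an
  anchor.
  \begin{enumerate}
  \item If $j+\ell>n+1$, then $X$ contains $\$$ and occurs only once. Take
    $a=n+1-j$.
  \item Otherwise, if there is a cut $j+a$ with $a\in[\ell/4\dd3\ell/4]$, take
    this $a$. Every occurrence of $X$ inside $\Cov_\ell$ is a fragment of
    $S_\ell$, so it has a cut at offset $a$ by Proposition~\ref{pr:cuts}(a).
  \item Otherwise, the middle half $T[j+\ell/4\dd j+3\ell/4)$ lies within one
    piece. By Proposition~\ref{pr:cuts}(b), it extends to an $\ell$-run
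    $T[\alpha\dd\beta)$, which we find among the $\Oh(1)$ runs stored with the
    block of $j+\ell/4$. If this run contains $T[j\dd j+\ell)$, return it. If
    not, take $a=\alpha-j$ when $\alpha>j$, and $a=\beta-j$ otherwise. The
    symbol that breaks the period at this endpoint is part of $X$. So in every
    occurrence of $X$ inside $\Cov_\ell$, the middle half extends to a run in
    $\Runs_\ell$ with an endpoint at offset $a$.
  \end{enumerate}
  This takes $\Oh(\log n)$ time. By Lemma~\ref{lm:sample}, the list $L_P$ for
  $P=X[1\dd a]$ contains every suffix with prefix $X$. We return
  $\Delta=\min I(X)-\min J_P(X)$, using Proposition~\ref{pr:grid}(a).
\end{proof}

\subsection{The Periodic Prefixes}

In this subsection, $X=T[j\dd j+\ell)$ lies in a run of $\Runs_\ell$ with period
$p$, and $Z$ is the infinite string with prefix $X$ and period $p$. No suffix
equals $Z$, because $Z$ does not contain $\$$. For $d\ge\ell$, let $g^-(d)$ and
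$g^+(d)$ count the suffixes with prefix $Z[1\dd d]$ that are smaller and larger
than $Z$, respectively. If $i_Z$ denotes the number of all suffixes smaller than
$Z$, then
\begin{equation}\label{eq:range}
  I(Z[1\dd d])=(\,i_Z-g^-(d)\dd i_Z+g^+(d)\,].
\end{equation}

\begin{proposition}[Table of runs]\label{pr:runs}
  In $\Oh(\delta\log^6n)$ time, we can build a structure of size $\Oh(M)$ that,
  given $\ell$, $j$, the run, $I(X)$, and any $d\ge\ell$, returns in
  $\Oh(\log^{2+\epsilon}n)$ time:
  \begin{enumerate}[label=(\alph*),nosep]
  \item the number $i_Z$ and the range $I(Z[1\dd d])$;
  \item for a given level $\ell'\le d$, a run in $\Runs_{\ell'}$ that ends with
    $Z[1\dd d]$, if there is one.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Two runs are in the same \emph{class} if they have the same shortest period
  $p$ and their first $p$ letters are rotations of each other. For each class,
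  we fix the infinite periodic extension $\Omega$ of one of its runs. Every run
  of the class then equals $\Omega[u\dd v)$ for some \emph{coordinates}
  $u,v=\Oh(n)$. The \emph{flanked string} of a run $T[\alpha\dd\beta)$ is
  $T[\alpha-1\dd\beta]$. Each occurrence of this string encloses a run with the
  same content and direction.

  \step{Components}
  The table lists each run of $\bigcup_\ell\Runs_\ell$ once, with its class, its
  coordinates, and a weight $w$. The weight is the number of occurrences of the
  flanked string if this fragment is leftmost, and zero otherwise. For each
  class and direction, we apply Proposition~\ref{pr:floor} to the triples
  $(v-u,v,w)$ and to the triples $(v-u,u,w)$. We also sort each $\Runs_\ell$ by
  class, then by $v\bmod p$, then by length.

  \step{Implementation of queries}
  The coordinates of the given run yield $s$ such that $Z=\Omega[s\dd\infty)$.
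  By Fact~\ref{fct:per}, $Z[1\dd d]$ has shortest period $p$ and occurs in
  $\Omega$ exactly at the positions congruent to $s$ modulo $p$. Each occurrence
  of $Z[1\dd d]$ in $T$ extends to a unique run of the same class, of length at
  least $d$. The suffix starting at this occurrence first differs from $Z$ where
  the run ends, so it is smaller than $Z$ exactly when the run is falling.

  The weights account for all these runs. Indeed, let $T[\alpha\dd\beta)$ be a
  run of this class, of length at least $d$, whose flanked string is leftmost.
  Let $k$ be the level with $k\le\beta-\alpha<2k$. Then $k\ge\ell\ge8p$ and
  $\alpha\in\F_{2k}\subseteq\Cov_k$, so the run belongs to $\Runs_k$. Counting
  the positions congruent to $s$ in $[u\dd v-d]$, we obtain
  \[
    g^-(d)=\sum w\left(\left\lfloor\frac{v-d-s}{p}\right\rfloor
      -\left\lfloor\frac{u-1-s}{p}\right\rfloor\right),
  \]
  where the sum is over the listed falling runs of the class with $v-u\ge d$.
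  This takes two floor sums, and the rising runs give $g^+(d)$ in the same way.
  For (a), we use~\eqref{eq:range} twice: with length $\ell$ to recover $i_Z$
  from $I(X)$, and then with length $d$.

  For (b), an $\ell'$-run has period at most $d/8$. By Fact~\ref{fct:per}, it
  ends with $Z[1\dd d]$ if and only if it is in the same class,
  $v\equiv s+d\pmod p$, and $v-u\ge d$. One binary search finds such a run.

  \step{Construction algorithm}
  Fact~\ref{fct:tools} gives the weights, so it remains to find the classes and
  coordinates. Sort the listed runs by period. Form a string $V$ by writing, for
  each run in turn, its first $3p$ letters followed by $\$$, where $p$ is its
  period. (A listed run has length at least $4p$.) By~\ref{it:concat}, $V$ has
  an LZ77-like parsing with $\Oh(\delta\log^2n)$ phrases. We preprocess it for
  Fact~\ref{fct:tools}(a) in $\Oh(\delta\log^6n)$ time.

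  For each run, we find the leftmost occurrence in $V$ of its first $2p$
  letters. This string has shortest period $p$, so it does not occur in the
  segment of a run with a smaller period. It occurs in the segment of a run with
  period $p$ if and only if that run is in the same class. Hence the occurrence
  lies in the first run of the class. We let that run define $\Omega$, and the
  offset of the occurrence gives $u$.
\end{proof}

\begin{lemma}\label{lm:per}
  Let $\ell'\ge\ell$ be a level, and let $Y$ be the length-$2\ell'$ prefix of a
  suffix, with $d:=\lcp(Y,Z)\in[\ell'\dd2\ell')$. Let $P=Z[1\dd d]$ and
  $I(P)=(b\dd e]$. Then some run in $\Runs_{\ell'}$ ends with $P$. For the right
  endpoint $\beta$ of any such run, a handle for $Y$ at level $\ell'$ is
  \[
    (\beta,d,b)\quad\text{if }Y\prec Z,
    \qquad\text{and}\qquad
    (\beta,d,e-|L_P|)\quad\text{if }Y\succ Z.
  \]
\end{lemma}
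\begin{proof}
  Let $U$ be $P$ followed by any symbol other than $Z[d+1]$. In each occurrence
  of $U$ inside $\Cov_{\ell'}$, the prefix $P$ extends to a run in
  $\Runs_{\ell'}$ whose right endpoint is at offset $d$. The leftmost occurrence
  of $Y[1\dd d+1]$ lies inside $\F_{2\ell'}\subseteq\Cov_{\ell'}$, which proves
  the first claim. Moreover, by Lemma~\ref{lm:sample}, $L_P$ contains every
  suffix that starts with any such $U$.

  Thus the suffixes that continue $P$ with a symbol smaller than $Z[d+1]$ form
  an initial segment of both $I(P)$ and $L_P$. For them, rank minus index is
  $b$. Those that continue with a larger symbol form a final segment of both.
  For them, rank minus index is $e-|L_P|$.
\end{proof}

\subsection{The Final Data Structure}

\subsubsection{The Data Structure}

The index consists of the structure of Proposition~\ref{pr:cover}, the core, the
table of runs, and an \emph{initial table}. The initial table holds the pairs
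$(j,I(T[j\dd j+8)))$ for $j\in\F_{24}\cap[1\dd n]$, sorted both by position and
by range. It has $\Oh(m_8)$ entries, since $\F_{24}\subseteq\Cov_8$. Its ranges
cover $[1\dd n]$, because the leftmost occurrence of any length-$8$ prefix of a
suffix starts in $\F_8$. The total size of the index is $\Oh(M)$.

\subsubsection{Implementation of ISA Queries}

\begin{proposition}\label{pr:isa}
  The index computes $\ISA[j]$ in $\Oh(\log^{3+\epsilon}n)$ time.
\end{proposition}
\begin{proof}
  Compute the positions $j_\ell$ of Proposition~\ref{pr:cover}, and look up
  $j_8$ in the initial table. Then go through the levels in increasing order. At
  level $\ell$, we know $I(X)$ for $X=T[j\dd j+\ell)$ and compute $I(Y)$ for
  $Y=T[j\dd j+2\ell)$. Both strings occur at $j_\ell$, so we apply
  Proposition~\ref{pr:nonper} to $j_\ell$.

  Suppose that it returns a run $T[\alpha\dd\beta)$, and let $d=\beta-j_\ell$.
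  If $d\ge2\ell$, then $Y=Z[1\dd2\ell]$, and Proposition~\ref{pr:runs}(a) gives
  $I(Y)$. Otherwise $\lcp(Y,Z)=d$, and $Y\prec Z$ exactly when the run is
  falling. Lemma~\ref{lm:per} then gives a handle $(\beta,d,\Delta)$, which we
  compute using Propositions~\ref{pr:runs}(a) and~\ref{pr:grid}(a).

  So unless $I(Y)$ is already known, we have a handle for $Y$ of the form
  $(j_\ell+a,a,\Delta)$. Proposition~\ref{pr:grid}(a) gives $J_P(Y)$, and hence
  $I(Y)$. Each level takes $\Oh(\log^{2+\epsilon}n)$ time. At the top level,
  $|Y|>n$, so $Y$ contains $\$$ and $I(Y)=\{\ISA[j]\}$.
\end{proof}

\subsubsection{Implementation of SA Queries}

\begin{proposition}\label{pr:sa}
  The index computes $\SA[i]$ in $\Oh(\log^{4+\epsilon}n)$ time.
\end{proposition}
\begin{proof}
  Let $Q$ be the suffix of rank $i$. We maintain a power of two $\ell$, a
  position $j\in\F_{3\ell}\cap[1\dd n]$ at which $X=Q[1\dd\ell]$ occurs, and the
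  range $I(X)$. The initial table provides them for $\ell=8$. While $\ell\le n$,
  we perform three steps.
  \begin{enumerate}
  \item Apply Proposition~\ref{pr:nonper}. If it returns a handle, go to step~3.
  \item Otherwise, we have a run. By binary search with
    Proposition~\ref{pr:runs}(a), find the largest $d\in[\ell\dd n]$ such that
    $i\in I(Z[1\dd d])$. Then $d=\lcp(Q,Z)$, and $Q\prec Z$ exactly when
    $i\le i_Z$. Let $\ell'$ be the level with $\ell'\le d<2\ell'$.
    Proposition~\ref{pr:runs}(b), Proposition~\ref{pr:grid}(a), and
    Lemma~\ref{lm:per} give a handle for $Q[1\dd2\ell']$. Set $\ell:=\ell'$.
  \item We now have a handle $(c,a,\Delta)$ for $Y=Q[1\dd2\ell]$, so
    $i-\Delta\in J_P(Y)$. Proposition~\ref{pr:grid}(b) with $q=i-\Delta$ returns
    an anchor $c'\in\F_{2\ell}$ such that $Y$ occurs at $j:=c'-a$.
    By~\eqref{eq:spread}, $j\in\F_{4\ell}\subseteq\F_{3\cdot2\ell}$.
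    Proposition~\ref{pr:grid}(a), applied to $c'$ and $j$, gives $J_P(Y)$ and
    hence $I(Y)$. Setting $\ell:=2\ell$ restores the invariant.
  \end{enumerate}
  There are $\Oh(\log n)$ iterations, each taking $\Oh(\log^{3+\epsilon}n)$
  time. Once $\ell>n$, the string $X$ contains $\$$ and occurs only once, so
  $\SA[i]=j$.
\end{proof}

\subsubsection{Construction Algorithm}

\begin{proposition}\label{pr:build}
  The index can be built deterministically from the LZ77 parsing of $T$ in
  $\Oh(\delta\log^6n)$ time.
\end{proposition}
\begin{proof}
  Preprocess $T$ as in Section~\ref{sec:prelim}, and apply
  Propositions~\ref{pr:cover}, \ref{pr:core}, and~\ref{pr:runs}. For the initial
  table, test the positions of $\Cov_8\cap[1\dd n]$ for membership in $\F_{24}$,
  sort the distinct strings $T[j\dd j+8)$, and take prefix sums of their numbers
  of occurrences. This takes $\Oh(\delta\log^3n)$ time. Finally, discard the
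  structures of Facts~\ref{fct:slp} and~\ref{fct:tools}, which no query uses.
\end{proof}

\subsection{Summary}

The index occupies $\Oh(M)$ words, which is $\Oh(\opt)$ by Lemma~\ref{lm:size}.
Propositions~\ref{pr:isa}, \ref{pr:sa}, and~\ref{pr:build} give the three time
bounds. This proves Theorem~\ref{th:main}.

\end{document}
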